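\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\schub}{\mathfrak{S}}
\newcommand{\groth}{\mathfrak{G}}
\newcommand{\smod}{\mathcal{S}}
\newcommand{\gmod}{\mathcal{G}}
\newcommand{\der}{\partial}
\newcommand{\borel}{\mathfrak{b}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
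\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\title{Tensor products of Kra\'skiewicz--Pragacz modules in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract. }
We extend Kra\'skiewicz--Pragacz modules to modules over a larger Lie algebra whose characters are Grothendieck polynomials in the variables $x_i/(1-x_i)$.
We prove that a tensor product of these modules, taken in general position, is filtered by them up to degeneration, and that the multiplicities are the structure constants of the $K$-theory of the flag variety, with signs removed.
In lowest degree this is Watanabe's theorem on tensor products of Kra\'skiewicz--Pragacz modules.
Examples show that neither the general position nor the degeneration can be omitted.

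\section{Introduction}
Kra\'skiewicz and Pragacz (\cite{KP}) attached to every permutation $w$ a module $\smod_w$ over the Lie algebra $\borel$ of upper triangular matrices, with character the Schubert polynomial $\schub_w$.
Watanabe (\cite{W2}, building on \cite{W1}) proved that $\smod_u\otimes\smod_v$ is filtered by these \textit{KP modules}.
This lifts the positivity of Schubert calculus in cohomology to a statement about modules.
Later work treats Ringel duality (\cite{W3}), explicit filtrations in the Pieri cases (\cite{W4}), and filtrations lifting recursions for Schubert polynomials (\cite{A}).

In $K$-theory, Schubert polynomials are replaced by the Grothendieck polynomials $\groth_w$ (\cite{LS,FK}). With suitable signs, their structure constants are nonnegative by a theorem of Brion (\cite{Br}).
Magyar's character formula for KP modules (\cite{M}) was extended to Grothendieck polynomials by M\'esz\'aros, Setiabrata and St.~Dizier (\cite{MSS}), and Grothendieck polynomials have been obtained from bundles on Bott--Samelson varieties in \cite{O,NW}.
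We know of no earlier $K$-theoretic version of the tensor product theorem.

To obtain one we enlarge $\borel$ to $\borel\ltimes\nil^*$, where $\nil$ is the space of strictly upper triangular matrices, $\borel$ acts on $\nil$ by left multiplication, and $\nil^*$ is an abelian ideal.
Right multiplication by an invertible upper triangular matrix $g$ twists a module $M$ into a module $M^g$ with the same underlying $\borel$-module.
Our main result is the following (Proposition \ref{gprop} and Theorem \ref{main}).
\begin{thm*}
There are finitely generated graded $\borel\ltimes\nil^*$-modules $\gmod_w$ with character $\groth_w\big(\frac{x_1}{1-x_1},\frac{x_2}{1-x_2},\dots\big)$ and lowest component $\smod_w^*$, which have the following property.
For any permutations $u_1,\dots,u_r$ and general $g_1,\dots,g_r$ of sufficiently large size, the module
\[ \gmod_{u_1}^{g_1}\otimes\dots\otimes\gmod_{u_r}^{g_r} \]
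has a weak filtration in which $\gmod_w$ occurs as often as $\groth_w$ occurs in $\groth_{u_1}\cdots\groth_{u_r}$.
\end{thm*}
A weak filtration (Definition \ref{weak}) is built from two operations: passing to a submodule and its quotient, and passing to an associated graded module.
In the lowest degree it gives a KP filtration, so the theorem contains that of \cite{W2}. The higher degrees account for all the remaining $K$-theoretic structure constants.
One would like an ordinary filtration in all degrees, but we show that none exists in general (Proposition \ref{sharp}).

The proof identifies the complexes which compute the multiplicities with the cohomology of an intersection of Schubert varieties.
The main new ingredient is a transversality theorem, in which each conormal space is twisted by a matrix that is constant along the intersection.
We use Watanabe's theorem, and also the vanishing theorem on which Brion's proof rests. So we do not give independent proofs of their results, nor a combinatorial rule for the multiplicities.

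Section \ref{prelim} collects what we need about Grothendieck polynomials, KP modules and Demazure functors.
In section \ref{modules} we construct $\gmod_w$ and give a criterion for the existence of a weak filtration.
Section \ref{transv} proves the transversality theorem.
Section \ref{tensor} contains the main theorem, a consequence for KP modules, and the examples showing sharpness.

\section{Preliminaries}
\label{prelim}
Let $S_\infty=\bigcup_n S_n$, let $\ell$ be the length function, and let $w_0$ be the longest element of $S_n$.
For $i\ge0$ and $v\in S_\infty$, let $[i,v]$ be the permutation which takes the value $1$ at $i+1$ and whose other values have the same relative order as those of $v$.
Every permutation has exactly one such expression. We have $[i,v]\in S_{m+1}$ if and only if $i\le m$ and $v\in S_m$.
Iterating, $w=[i_1,[i_2,\dots]]$ with
\[ i_t=i_t(w)=\#\{j<w^{-1}(t): w(j)>t\},\qquad \textstyle\sum_t i_t=\ell(w). \]

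The \textit{Grothendieck polynomials} are defined by $\groth_{w_0}=y_1^{n-1}\cdots y_{n-1}$ and $\groth_{ws_k}=\der^y_k((1+y_{k+1})\groth_w)$ for $\ell(ws_k)<\ell(w)$, where $\der^y_k$ is the divided difference in $y_k,y_{k+1}$.
They do not depend on $n$, they form a basis of $\mathbb{Z}[y_1,y_2,\dots]$, and the lowest term of $\groth_w$ is $\schub_w$.
If $\prod_a\groth_{u_a}=\sum_w c^w\groth_w$, then $(-1)^{\ell(w)-\sum\ell(u_a)}c^w$ is the corresponding structure constant for the structure sheaves of Schubert varieties.

From now on $y_k=x_k/(1-x_k)$. We write $\der_k$ for the divided difference in $x_k,x_{k+1}$, and $\pi_kf=\der_k(x_kf)$.
The next formula is a variant of the one in \cite{MSS}.
\begin{lem}
\label{poly}
If $[i,v]\in S_{m+1}$, then $\groth_{[i,v]}=y_1\cdots y_i\,\pi_{i+1}\cdots\pi_m\groth_v$. Hence $\schub_{[i,v]}=x_1\cdots x_i\,\pi_{i+1}\cdots\pi_m\schub_v$.
\end{lem}
\begin{proof}
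In the variables $x$ the operator defining $\groth_{ws_k}$ is $f\mapsto\der_k((1-x_k)f)$.
For $i=m$ the formula holds when $v$ is longest, and hence for all $v$, because the operators with $k<m$ commute with $y_1\cdots y_m$.
We pass from $i$ to $i-1$ using $[i,v]s_i=[i-1,v]$ and $(1-x_i)y_i=x_i$.
\end{proof}

Let $K$ be a field of characteristic zero, and let $E$ be the standard flag, $E_k=\langle e_1,\dots,e_k\rangle$.
Let $B_n\subset GL_n$ be the upper triangular group and $B=\varprojlim B_n$. We write $x_k$ for the weight of $e_k^*$.
A \textit{polynomial module of level $n$} is a rational $B_n$-module with finite-dimensional weight spaces whose weights are monomials in $x_1,\dots,x_n$.
It is graded by the degree of these monomials. We regard it as a $B$-module, and so also as a module of any higher level.
We write $M|_k$ for the sum of the weight spaces of $M$ not involving $x_k$. After deleting the index $k$ and renumbering, $M|_k$ is again a polynomial module.

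The KP module $\smod_w$ is the $B$-module generated by the vector
\[ \xi_w=\bigotimes_j\ \bigwedge_{k<j,\ w(k)>w(j)}e_k \]
in a tensor product of exterior powers. We work with the duals $\smod_w^*$, which are polynomial.
Call a polynomial module \textit{KP-filtered} if each graded piece has a filtration whose subquotients are modules $\smod_w^*$.
For example, $\Sym^kE_i^*$ and $\ext^kE_i^*$ are KP-filtered, being dual KP modules or zero.
\begin{thm}[{\cite{KP}; \cite[Corollary 2.6, Theorem 4.1]{W2}}]
\label{known}
We have $\ch\,\smod_w^*=\schub_w$. Direct summands and tensor products of KP-filtered modules are KP-filtered.
\end{thm}

\begin{lem}
\label{monoid}
On a polynomial module $M$ of level $n$, the right action $\mu\cdot b=b^{-1}\mu$ of $B_n$ extends to the monoid of all upper triangular matrices.
\end{lem}
\begin{proof}
We may assume $\dim M<\infty$. Fix $\lambda\in M^*$, and suppose that the functions $b\mapsto\lambda(b^{-1}\mu)$, for $\mu\in M$, have maximal pole order $p\ge1$ along $b_{kk}=0$.
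Their leading coefficients form a nonzero quotient of $M\otimes x_k^p$. It contains a function on that divisor which is a $B_n$-eigenvector for left multiplication, with positive exponent of $x_k$.
But left multiplication takes a general matrix with $b_{kk}=0$ to one with zero $k$-th row, and such a matrix is fixed by the $k$-th factor of the torus. So the eigenvector vanishes, a contradiction.
\end{proof}

Let $\Fl$ be the variety of complete flags in $K^n$. A $B_n$-module $M$ defines a homogeneous bundle on $\Fl$, which we denote by $M$, or by $M(E')$ to indicate the varying flag $E'$.
For $0\le a\le b<n$ let $\HH_{a,b}=\HH_{a,b}(E)$ be the variety of flags $E'$ with $E'_k\subset E_{k+1}$ for all $k$, and $E'_k=E_k$ for $k\le a$ and for $k>b$.
On the projective line $\HH_{k-1,k}$ we define the derived Demazure functors
\[ \pi_kM=R\Gamma(\HH_{k-1,k},M),\qquad \der_kM=R\Gamma(\HH_{k-1,k},M\otimes E'_k/E_{k-1}). \]
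They act on characters as $\pi_k$ and $\der_k$. Since $\HH_{a,b}$ is the Bott--Samelson variety of the word $(a+1,\dots,b)$,
\begin{align*}
\pi_{a+1}\cdots\pi_bM&=R\Gamma(\HH_{a,b},M),\\
\der_{a+1}\cdots\der_bM&=R\Gamma(\HH_{a,b},M\otimes\det(E'_b/E_a)).
\end{align*}
\begin{lem}
\label{dem}
Let $M$ be a polynomial module.
\begin{enumerate}
\item The cohomology of $\pi_kM$ and of $\der_kM$ is polynomial. The functor $\pi_k$ preserves the degree and $\der_k$ lowers it by one.
\item Evaluation at the coordinate flag in which $e_{a+1}$ is moved to position $b+1$ gives a quasi-isomorphism $(\pi_{a+1}\cdots\pi_bM)|_{a+1}\to M|_{b+1}$.
\item If $M$ has level $m$ and $k<i\le m$, then $\der_1\cdots\der_i(\det E_k^*\otimes\pi_{k+1}\cdots\pi_mM)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2) it suffices to treat a single functor and a one-dimensional module, of weight $x_k^px_{k+1}^q$ times other variables.
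All exponents of $x_k$ and $x_{k+1}$ in the cohomology lie between $p$ and $q$. For $\pi_k$ with $p<q$ they lie strictly between.
So a weight without $x_k$ occurs in $\pi_kM$ only if $q=0$. In that case it occurs once, in $H^0$, and the section does not vanish at the coordinate flag.

The complex in (3) is $R\Gamma(T,M(E'')\otimes\det(E'_i/E'_k))$, where $T$ consists of the pairs $E'\in\HH_{0,i}$, $E''\in\HH_{k,m}(E')$. We have $\dim T=i+m-k$.
Let $T'$ be the variety of flags $E''$ in $K^{m+1}$ with $E''_j\subset E_{j+2}$ for $k<j<i$, and $E''_j\subset E_{j+1}$ for all other $j$. It is smooth of dimension $m+i-k-1$.
Over $T'$, the variety $T$ is cut out of $\prod_{j=k+1}^i\mathbb{P}(E_{j+1}/E''_{j-1})$ by the $i-k-1$ equations $E'_j\subset E'_{j+1}$. Each has bidegree $(1,1)$ on two consecutive factors, and they form a regular sequence by the dimension count.
The bundle $\det(E'_i/E'_k)$ has degree $-1$ on the last factor and degree $0$ on the others.
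After twisting by it, every term of the Koszul complex has degree $-1$ on the first factor that it involves. So its direct image on $T'$ vanishes.
\end{proof}

Let $M$ have level $m+1$ and let $i\le m$. For $E'\in\HH_{i,m}$ choose a basis $e'_1,\dots,e'_m$ of $E'_m$ adapted to $E'$.
The matrix $b$ with columns $e'_1,\dots,e'_i,0,e'_{i+1},\dots,e'_m$ is upper triangular, so Lemma \ref{monoid} gives $\mu\cdot b\in M|_{i+1}$ for $\mu\in M$.
This defines a natural $B$-map
\[ \eta_i:M\to H^0(\HH_{i,m},M|_{i+1}), \]
compatible with tensor products. Its value at the coordinate flag of Lemma \ref{dem}(2) is the projection $M\to M|_{i+1}$.
For $X$ of level $m\ge i$ we put
\[ \Psi_iX=\det E_i^*\otimes H^0(\HH_{i,m},X). \]
This does not depend on $m$, since $\HH_{i,m+1}\to\HH_{i,m}$ is a $\mathbb{P}^1$-bundle.

For $\sigma\in S_n$ and $F\in\Fl$, the Schubert cell $\Omega^\circ_\sigma(F)$ consists of the flags $L$ for which there is a basis $f_j\in L_j\cap F_{\sigma(j)}$ of $K^n$. Its closure is $\Omega_\sigma(F)$.
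For $w\in S_n$, let $Z_w$ be the variety of sequences $(E^0,\dots,E^{n-1})$, where $E^t$ is a complete flag in an $(n-t)$-dimensional subspace of $K^n$ and
\[ E^t_k\subset E^{t-1}_{k+1}\quad(k\le n-t),\qquad E^t_k=E^{t-1}_k\quad(k\le i_t). \]
Let $p,f:Z_w\to\Fl$ send a sequence to $E^0$ and to the flag $F$ with $F_{n-t}=E^t_{n-t}$, respectively.
The fibres of $p$ are Bott--Samelson varieties for a reduced word of $w^{-1}w_0$. So $p$ maps $f^{-1}(F)$ birationally onto $\Omega_{w_0w}(F)$.
Put $\cV_w=\bigoplus_tE^t_{i_t}$, a bundle of rank $\ell(w)$, and note that
\begin{equation}
\label{column}
E^t_{i_t}\subset E^0_{j-1}\cap F_{n-t}\qquad\text{for } j=w^{-1}(t).
\end{equation}
The following is a form of Magyar's description of KP modules (\cite{M}).
\begin{lem}
\label{kp}
Let $w=[i,v]$. Then $\smod_w^*|_{i+1}\cong\det E_i^*\otimes\smod_v^*$, the map $\eta_i:\smod_w^*\to\Psi_i\smod_v^*$ is an isomorphism, and $\smod_v^*$ has no higher cohomology on $\HH_{i,m}$.
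\end{lem}
\begin{proof}
Let $w\in S_{m+1}$. By induction on $m$, the complex $\det E_i^*\otimes R\Gamma(\HH_{i,m},\smod_v^*)$ is $R\Gamma(p^{-1}(E),\det\cV_w^*)$.
A globally generated line bundle on a Bott--Samelson variety has no higher cohomology (\cite{LT}). This proves the last claim, and $\ch\,\Psi_i\smod_v^*=\schub_w$ by Lemma \ref{poly}.

The vector $\xi_w$ does not involve $e_{i+1}$, and after renumbering it is $(e_1\wedge\dots\wedge e_i)\otimes\xi_v$. Hence $\smod_w|_{i+1}$ contains $\det E_i\otimes\smod_v$. Equality holds by Lemma \ref{dem}(2), applied to characters.
The kernel of $\eta_i$ is a submodule annihilating the generator $\xi_w$, so it is zero. Comparing characters finishes the proof.
\end{proof}
Thus $\Psi_i$ preserves KP-filtered modules, and on bounded complexes of such modules it agrees with its derived functor.

\section{Grothendieck modules and weak filtrations}
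\label{modules}
Let $\nil$ be the space of strictly upper triangular matrices $z$, with $B$ acting on the left. The $j$-th column of $z$ lies in $E_{j-1}$.
Put $A_i=\Sym\,E_i^*$. The coordinate ring of $\nil$ is $R=K[z_{ij}:i<j]=\bigotimes_jA_{j-1}$.

By an \textit{$R$-module} we always mean a polynomial module with a compatible action of $R$; in particular it is a module over $\borel\ltimes\nil^*$.
Tensor products are taken over $K$, with $z_{ij}$ acting by $z_{ij}\otimes1+1\otimes z_{ij}$.
For $g\in B$ the \textit{twist} $M^g$ is $M$ with $z_{ij}$ acting as $\sum_kz_{ik}g_{kj}$. We extend elements of $B_n$ to $B$ by the identity matrix.
In terms of sheaves on $\nil$, these operations are the direct images under addition and under $z\mapsto zg$.

We identify $R|_{i+1}$ with $R\otimes A_i$, by taking $A_i$ to be column $i+1$ and renumbering the later columns.
If $X$ is an $R\otimes A_i$-module, then $\Psi_iX$ is an $R$-module, through the inclusions $E'_{j-1}\subset E_{j-1}$ for $j\le i+1$ and $E'_{j-2}\subset E_{j-1}$ for $j>i+1$.
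With these conventions $\eta_i$ is $R$-linear. We define the \textit{Grothendieck modules} by
\[ \gmod_{\mathrm{id}}=K,\qquad \gmod_{[i,v]}=\Psi_i(A_i\otimes\gmod_v). \]
\begin{prop}
\label{gprop}
The $R$-module $\gmod_w$ is finitely generated and KP-filtered. Its character is $\groth_w$, and its lowest component is $\smod_w^*$.
For $w\in S_n$, its associated bundle on $\Fl$ is $Rp_*(\det\cV_w^*\otimes\Sym\,\cV_w^*)$. Here $R$ acts through the embedding \eqref{column} of the $t$-th summand of $\cV_w$ in column $w^{-1}(t)$.
\end{prop}
\begin{proof}
By induction and Theorem \ref{known}, $A_i\otimes\gmod_v$ is KP-filtered. All claims except finite generation now follow from Lemmas \ref{kp} and \ref{poly}.
Finite generation holds because the total space of $\cV_w$ over $p^{-1}(E)$ is proper over $\nil$.
\end{proof}

\begin{eg}
\label{eg}
The module $\gmod_{s_k}$ is the ideal $(z_{1,k+1},\dots,z_{k,k+1})$ of $A_k$, with the other columns acting by zero.
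The module $\gmod_{1423}$ is $H^0(\mathbb{P}(E_2),\cO(2)\otimes\Sym(\cO(1)^{\oplus2}))$. It is torsion-free of rank one on the three-dimensional quadric cone $Q$ where columns $3$ and $4$ are parallel vectors of $E_2$ and the other columns vanish.
\end{eg}

Let $M=M^0\supset M^1\supset\cdots$ be a filtration by $R$-submodules, finite in each degree. Suppose that for some $j$ we have $z_{ij}M^k\subset M^{k+1}$ for all $i,k$.
Then $\gr\,M=\bigoplus_kM^k/M^{k+1}$ is an $R$-module, in which column $j$ raises $k$ by one and the other columns preserve $k$.
We call it a \textit{degeneration} of $M$. It is the special fibre of a flat family over the affine line whose other fibres are twists of $M$ by diagonal matrices.
\begin{defn}
\label{weak}
Let $\cF$ be the smallest class of $R$-modules which contains $0$ and all $\gmod_w$, is closed under isomorphisms and extensions, and contains $M$ whenever it contains a degeneration of $M$.
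We say that the members of $\cF$ have a \textit{weak filtration}.
\end{defn}
Every $M\in\cF$ is finitely generated. It is also KP-filtered, because the layers $M^k/M^{k+1}$ of a degeneration are $B$-direct summands of $\gr\,M$.
Its character is the sum of the $\groth_w$ over the modules $\gmod_w$ used to build it, so the \textit{multiplicity} of $\gmod_w$ is well defined.

For a KP-filtered module $M$ define
\[ M^{(0)}=M,\qquad M^{(i+1)}=\ker(\eta_i|_{M^{(i)}}),\qquad \rho_iM=M^{(i)}|_{i+1}\otimes\det E_i. \]
\begin{lem}
\label{canon}
\begin{enumerate}
\item The functors $M\mapsto M^{(i)}$ and $\rho_i$ preserve KP-filtered modules and short exact sequences of them. We have $M^{(i)}/M^{(i+1)}\cong\Psi_i\rho_iM$, and $M^{(i)}=0$ when $i$ exceeds the level.
\item The complex $(\der_1\cdots\der_iM)|_1$ is naturally quasi-isomorphic to $\rho_iM$.
\end{enumerate}
If $M$ is an $R$-module, then $\rho_iM$ is an $R\otimes A_i$-module and these isomorphisms respect the actions. In (2), column $j$ acts through $E'_{j-1}\to E_j/E_1$ for $j\le i+1$, and through $E_{j-1}\to E_{j-1}/E_1$ for $j>i+1$.
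\end{lem}
\begin{proof}
Consider modules filtered by the $\smod^*_{[k,v]}$ with $k\ge i$.
If $k>i$, then $x_{i+1}$ divides $\schub_{[k,v]}$, so the target of $\eta_i$ on this factor is zero. If $k=i$, then $\eta_i$ is an isomorphism on it.
By Lemma \ref{kp} and the snake lemma, on such modules $\eta_i$ is surjective, its target and kernel are exact functors, and the kernel is filtered by the factors with $k>i$.
Now (1) follows by induction on $i$.

By Lemma \ref{dem}(3), $\der_1\cdots\der_i$ kills $M/M^{(i)}$. Hence $\der_1\cdots\der_iM=\pi_1\cdots\pi_i(M^{(i)}\otimes\det E_i)$.
The module $M^{(i)}\otimes\det E_i$ is polynomial, so Lemma \ref{dem}(2) gives (2).
At the flag used there, $E'_{j-1}=\langle e_2,\dots,e_j\rangle$ for $j\le i+1$, which gives the statement on columns.
\end{proof}

Let $M$ be a bounded complex of KP-filtered $R$-modules. Let
\[ \Phi_iM=\rho_iM\otimes\ext^\bullet E_i^* \]
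be the Koszul complex computing $\rho_iM\otimes^L_{A_i}K$. By Theorem \ref{known} it is again a bounded complex of KP-filtered $R$-modules.
Define finite complexes of vector spaces by
\[ C_{\mathrm{id}}(M)=M_0,\qquad C_{[i,v]}(M)=C_v(\Phi_iM), \]
where $M_0$ is the part of degree zero.
By Lemma \ref{canon}, these functors are exact and preserve quasi-isomorphisms, and the Euler characteristic of $C_w(M)$ is a linear function of $\ch\,M$.
The same lemma and Lemma \ref{dem}(2) show that $\Phi_k\gmod_{[i,v]}$ is quasi-isomorphic to $\gmod_v$ if $k=i$, and is zero otherwise. Therefore
\begin{equation}
\label{delta}
C_w(\gmod_w)\simeq K,\qquad C_w(\gmod_u)\simeq0\quad(u\ne w).
\end{equation}
Call a complex \textit{pure} if $H^0$ is its only possibly nonzero cohomology.
The next proposition takes the place of the $\mathrm{Ext}$ criterion of \cite{W1}.
\begin{prop}
\label{crit}
Let $M$ be a bounded complex of KP-filtered $R$-modules. Suppose that every $C_w(M)$ is pure, and that all but finitely many are acyclic.
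Then $M$ is pure and $H^0(M)$ has a weak filtration.
\end{prop}
\begin{proof}
First we show that $M$ is acyclic if all $C_w(M)$ are.
Take a counterexample having cohomology in the smallest possible degree $k$, and of smallest level subject to this. The level is not zero, since then $M=C_{\mathrm{id}}(M)$.
By Lemma \ref{canon}(1), some $\rho_iM$ has cohomology in degree $k-i$.
In the lowest degree where $\rho_iM$ has cohomology, $\Phi_iM$ has the same cohomology. So $\Phi_iM$ is a counterexample of smaller degree if $i>0$, and of smaller level and no larger degree if $i=0$. This is a contradiction.

Now let $C_w(M)$ be acyclic for all $w\notin S_m$. We use induction on $m$.
If $m=1$, the first paragraph applies to the subcomplex $M_{>0}$. So $M\simeq M_0$, and we are done.

Let $m>1$. Each $\Phi_iM$ satisfies the hypothesis with $m-1$, so it is pure and $N_i=H^0(\Phi_iM)\in\cF$.
The minimal free resolution of $\rho_iM$ over $A_i$ therefore has a single term. That is, $\rho_iM$ is pure and $X_i=H^0(\rho_iM)$ is free over $A_i$.
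If $\mathfrak a\subset A_i$ is the augmentation ideal, then
\[ \mathfrak a^kX_i/\mathfrak a^{k+1}X_i\cong\Sym^kE_i^*\otimes N_i . \]
So all the $\mathfrak a^kX_i$ are KP-filtered. It follows that $\Psi_i\rho_iM$ is pure with $H^0=\Psi_iX_i$, and that the submodules $\Psi_i(\mathfrak a^kX_i)$ exhibit $\Psi_i(A_i\otimes N_i)$ as a degeneration of $\Psi_iX_i$.

The functor $N\mapsto\Psi_i(A_i\otimes N)$ is exact on KP-filtered modules and sends $\gmod_v$ to $\gmod_{[i,v]}$. It carries degenerations with KP-filtered layers to degenerations.
Hence it preserves $\cF$, and $\Psi_iX_i\in\cF$.
By Lemma \ref{canon}(1), $M$ is pure and $H^0(M)$ is an iterated extension of the $\Psi_iX_i$.
\end{proof}

\section{Twisted transversality}
\label{transv}
In this section $K$ is algebraically closed and $n$ is fixed. We write $B=B_n$ and $\gl=\gl_n$.
For $\sigma\in S_n$ let $O_\sigma$ be the $B$-orbit $\{G\in\Fl:E\in\Omega_\sigma^\circ(G)\}$.
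For flags $L,F,G$ put
\begin{align*}
\pp(F,G)&=\{X\in\gl: XF_m\subset G_m\text{ for all }m\},\\
V(L,F,G)&=\{\phi\in\pp(G,F):\phi E_j\subset L_{j-1}\text{ for all }j\},
\end{align*}
and $V(F,G)=V(E,F,G)$.
Suppose that $F,G\in O_\sigma$, and choose a basis $f_j\in E_j\cap G_{\sigma(j)}$. Then
\begin{equation}
\label{basis}
V(F,G)=\{\phi:\phi f_j\in E_{j-1}\cap F_{\sigma(j)}\text{ for all }j\}.
\end{equation}
Since $E_{j-1}\cap F_{\sigma(j)}\subset F_{\sigma(j)-1}$, this is the annihilator of $\borel+\pp(F,G)$ for the trace form.
In particular $V(F,F)$ is the conormal space of $\Omega_\sigma(F)$ at $E$, and $V(F,G)$ is its twist by right multiplication.

\begin{prop}
\label{trans}
Let $\sigma_1,\dots,\sigma_s\in S_n$, and let $F^a\in\Fl$ and $G^a\in O_{\sigma_a}$ be general.
Then the sum $\sum_aV(L,F^a,G^a)$ is direct for every $L\in\bigcap_a\Omega_{\sigma_a}(F^a)$.
\end{prop}
\begin{rmk}
At a single transverse point $L$, this is close to Purbhoo's nonvanishing criterion (\cite{P}). What we need is that one choice of the $G^a$ works on the whole intersection.
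The proof counts maps according to their images, an idea from Schofield's work on general representations of quivers (\cite{Sc}).
\end{rmk}

The tangent space of $\Fl$ at $F$ is $\gl/\pp(F,F)$. We need a version of Deodhar's decomposition (\cite{D}) in which tangent spaces are extended to pairs of points.
\begin{lem}
\label{deodhar}
Let $B'$ be a second Borel subgroup. Every $B$-orbit in $\Fl$ is a finite union of smooth irreducible locally closed subsets $S$, each contained in one $B'$-orbit, with the following property.
On $S\times S$ there is a subbundle $\cT(F',F)\subset\gl/\pp(F',F)$ which is contained in the image of $\borel$ and in the image of $\borel'$, and which satisfies $\cT(F,F)=T_FS$.
\end{lem}

We deduce the proposition before proving the lemma.
\begin{proof}[Proof of Proposition \ref{trans}]
We write $F=(F^a)$, $G=(G^a)$ and $O=\prod_aO_{\sigma_a}$.

\textit{Step 1: reduction to the open cells.}
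Let $\mathcal B_\sigma\subset\Fl^s\times\Fl^s$ be the set of $(F,G)$ for which the sum fails to be direct at some $L\in\bigcap\Omega_{\sigma_a}(F^a)$. It is closed, since $\Fl$ is complete.
Suppose that it contains $\Fl^s\times O$, and take $\sigma=(\sigma_a)$ minimal with this property for the product Bruhat order.
If $\sigma'<\sigma$, then $\prod O_{\sigma'_a}$ lies in the closure of $O$. So by minimality $\mathcal B_{\sigma'}$ does not contain $\Fl^s\times O$.
Hence for general $(F,G)\in\Fl^s\times O$ there are $L\in\bigcap\Omega^\circ_{\sigma_a}(F^a)$ and $\phi_a\in V(L,F^a,G^a)$, not all zero, with $\sum\phi_a=0$.
Call the chain of subspaces $I_j=\sum_a\phi_aE_j\subset L_{j-1}$ the \textit{image} of $\phi=(\phi_a)$.

The group $GL_n$ acts on $L,F,I$ and by left multiplication on $\phi$, leaving $G$ fixed. It has finitely many orbits on pairs $(L,I)$.
So there are a nonzero chain $I$ with $I_j\subset E_{j-1}$, a Borel subgroup $B'$ fixing $I$, and pieces $(S_a,\cT_a)$ of $O_{\sigma_a}$ as in Lemma \ref{deodhar}, with the following property.
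Put $S=\prod S_a$ and
\[ \Lambda=\Big\{(F,G,\phi):\ F\in S,\ G\in O,\ \phi_a\in V(F^a,G^a),\ \sum\phi_a=0,\ \phi\text{ has image }I\Big\}. \]
Then $GL_n\cdot\Lambda$ dominates $\Fl^s\times O$.

\textit{Step 2: a lower bound.}
Let $N=\{\phi\in\gl:\phi E_j\subset I_j\text{ for all }j\}$.
By \eqref{basis}, the dimension of $V(F^a,G^a)\cap N$ is $k_a=\sum_j\dim(I_j\cap F^a_{\sigma_a(j)})$. It is constant on $S\times O$, because $S_a$ lies in a $B'$-orbit.
Put $e=\dim N-\sum k_a$.

Consider the sum map from the vector bundle $\bigoplus_a(V(F^a,G^a)\cap N)$ on $S\times O$ to $N$.
The group $B^s$ acts on this bundle over $S$, by $(G^a,\phi_a)\mapsto(b_a^{-1}G^a,\phi_ab_a)$. When $\phi$ has image $I$ we have $\sum_a\phi_a\borel=N$.
Hence $\Lambda\to S$ is smooth of relative dimension $\dim O-e$.

Let $\mathcal A$ be the constructible set $GL_n\cdot(\{I\}\times S)$ of pairs consisting of a chain and a point of $\Fl^s$.
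The conditions on $(G,\phi)$ in the definition of $\Lambda$ involve only $I$ and $F$, since $\phi_aE_j\subset E_{j-1}$ follows from $\phi_aE_j\subset I_j$.
Thus $\dim(GL_n\cdot\Lambda)\le\dim\mathcal A+\dim O-e$.
Scaling $\phi$ shows that the nonempty fibres of $GL_n\cdot\Lambda\to\Fl^s\times O$ have positive dimension. Therefore
\begin{equation}
\label{lower}
\dim\mathcal A-s\dim\Fl>e .
\end{equation}

\textit{Step 3: an upper bound.}
Let $\pp_I$ be the stabilizer of $I$ in $\gl$. For $F',F\in S$ put
\[ \kk(F',F)=\{X\in\gl:\ X\bmod\pp(F'^a,F^a)\text{ lies in }\cT_a(F'^a,F^a)\text{ for all }a\}. \]
Its dimension is at least $n^2+\dim S-s\dim\Fl$.
The differential of the map $GL_n\times S\to\mathcal A$ at $(1,F)$ has kernel isomorphic to $\kk(F,F)\cap\pp_I$.
By generic smoothness and semicontinuity, for general $(F',F)$ and $\kk=\kk(F',F)$ we have $\dim\mathcal A\le n^2+\dim S-\dim(\kk\cap\pp_I)$. Hence
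\begin{equation}
\label{upper}
\dim\mathcal A-s\dim\Fl\le\dim\kk/(\kk\cap\pp_I).
\end{equation}
Also $GL_n\times S\to\Fl^s$ is dominant. So $\gl\to\bigoplus_a\gl/(\borel+\pp(F^a,F^a))$ is surjective for general $F\in S$, which says that $\sum V(F^a,F^a)$ is direct.
It follows that $\sum V(F'^a,F^a)$ is direct for general $(F',F)$.

\textit{Step 4: the contradiction.}
The function
\[ h(F,G)=\dim\Big\{\psi\in\bigoplus_aV(F^a,G^a):\ \sum\psi_a\in N\Big\} \]
is upper semicontinuous on $S\times O$.
Take a general point $(F',G,\phi)$ of a component of $\Lambda$ dominating $O$; this component also dominates $S$, by Step 2. Then take $F\in S$ general.
Now $(F',F)$ is general in $S\times S$ and $(F,G)$ is general in $S\times O$. As $S\subset O$, we get $h(F,G)\le h(F',F)$.

Let $\kk_0$ be the annihilator of $N$ in $\kk$. It consists of the $X\in\kk$ with $XI_j\subset E_{j-1}$ for all $j$, so it contains $\kk\cap\pp_I$.
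Since $\kk\subset\borel+\pp(F'^a,F^a)$ for each $a$, the space $\kk$ annihilates the direct sum $\sum V(F'^a,F^a)$. Thus
\[ \dim\kk/\kk_0\le\dim N-h(F',F). \]
For $X\in\kk_0$ write $X=X_a+P_a$ with $X_a\in\pp(F'^a,F^a)$ and $P_a\in\borel'\subset\pp_I$, and put $\psi_a=X_a\phi_a$.
Then $\psi_aG^a_m\subset F^a_m$ and $\psi_aE_j\subset XI_j+I_j\subset E_{j-1}$, so $\psi_a\in V(F^a,G^a)$. Moreover $\sum\psi_a=-\sum P_a\phi_a\in N$.
Modulo $N$ we have $\psi_a\equiv X\phi_a$. Because $\phi$ has image $I$, these classes all vanish only when $X\in\pp_I$. Thus
\[ \dim\kk_0/(\kk\cap\pp_I)\le h(F,G)-\textstyle\sum_ak_a . \]
Adding the two estimates gives $\dim\kk/(\kk\cap\pp_I)\le e$, which contradicts \eqref{lower} and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{deodhar}]
We use induction on the dimension of the orbit $O$. If $O$ is a point, take $\cT=0$.
Otherwise there is a $\mathbb P^1$-bundle $F\mapsto\bar F$, forgetting one member of the flag, which does not map $O$ injectively.
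For any Borel subgroup $B''$, the preimage of a $B''$-orbit of partial flags consists of two orbits: a \textit{small} one, which is a section, and a \textit{large} one.
So $O$ is large. Let $O^-$ be the corresponding small $B$-orbit.

Suppose that $F=bF'$ with $b\in B''$. Right multiplication by $b$ preserves $\borel''$ and carries $\pp(F,F)$ to $\pp(F',F)$, and likewise for the partial flags.
Comparing with the tangent map of the orbit, we see how the image of $\borel''$ in $\gl/\pp(F',F)$ is related to its image in $\gl/\pp(\bar F',\bar F)$.
It maps isomorphically to the latter if the orbit is small, and it is the full preimage of the latter if the orbit is large.

Let $(S^-,\cT^-)$ be a piece of $O^-$, and let $\bar S\cong S^-$ be its image. Then $\cT^-$ maps isomorphically to a subbundle $\bar\cT$ on $\bar S\times\bar S$, contained in the images of $\borel$ and $\borel'$.
The small $B'$-orbit gives a section $\Sigma$ over $\bar S$, which is either equal to $S^-$ or disjoint from it.
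As pieces of $O$ over $\bar S$ we take the complement of $S^-\cup\Sigma$, and also $\Sigma$ if $\Sigma\ne S^-$.

On each piece let $\cT$ be the preimage of $\bar\cT$ in the image of $\borel'$.
It lies in the image of $\borel$ because $O$ is large. Its rank is $\dim\bar S$ on $\Sigma$ and $\dim\bar S+1$ on the other piece.
On the diagonal it contains the tangent bundle of the piece, and so equals it.
\end{proof}

\section{Tensor products of Grothendieck modules}
\label{tensor}
\begin{thm}
\label{main}
Let $u_1,\dots,u_r\in S_\infty$ and $\prod_a\groth_{u_a}=\sum_wc^w\groth_w$. Choose $n$ so that $S_n$ contains all $u_a$ and all $w$ with $c^w\ne0$.
Then for $(g_1,\dots,g_r)$ in a dense open subset of $B_n^r$, the module $\gmod_{u_1}^{g_1}\otimes\dots\otimes\gmod_{u_r}^{g_r}$ has a weak filtration, in which $\gmod_w$ has multiplicity $c^w$.
\end{thm}
The tensor product $M$ is KP-filtered by Proposition \ref{gprop} and Theorem \ref{known}, so the complexes $C_w(M)$ are defined. The main step is their computation.
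\begin{lem}
\label{key}
Let $K$ be algebraically closed. Let $w,u_1,\dots,u_r\in S_n$ and $d=\ell(w)-\sum\ell(u_a)$. Let $M=\bigotimes_a\gmod_{u_a}^{g_a}$, where the images of the $g_a\in B$ in $B_n$ are general.
Then $C_w(M)$ is pure, and
\[ H^0(C_w(M))\cong H^d(Y,\cO_Y(-D)). \]
Here $Y$ is a resolution of a general intersection $\Omega_w(E)\cap\bigcap_a\Omega_{w_0u_a}(F^a)$, and $D$ is the reduced preimage of the boundary of $\Omega_w(E)$.
\end{lem}

Granting the lemma, we prove the theorem.
\begin{proof}[Proof of Theorem \ref{main}]
Let $K'$ be the field obtained from $K$ by adjoining the entries of $r$ infinite generic upper triangular matrices $g'_a$. Put $M'=\bigotimes\gmod_{u_a}^{g'_a}$, a module over $K'$.
The open conditions in Lemma \ref{key} are defined over $\mathbb Q$, so the lemma, applied for all $n$, shows that every $C_w(M')$ is pure.
By \eqref{delta} its Euler characteristic is $c^w$, which vanishes for almost all $w$. So $M'\in\cF$ by Proposition \ref{crit}.

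Letting the columns beyond the $n$-th act by zero preserves extensions and degenerations, and fixes $\gmod_w$ for $w\in S_n$. Hence the claim holds for the generic point of $B_n^r$, over the field $K'$.
In particular that tensor product is finitely generated over $R\otimes K'$.

The family of tensor products over $B_n^r$ is the direct image of a fixed coherent sheaf with conical support under the linear maps $(z_a)\mapsto\sum z_ag_a$.
Finite generation means that the kernel of this map meets the support only at $0$, which is an open condition. So the family is finitely generated over a dense open subset.
The weak filtration involves finitely many finitely generated submodules, Rees modules and isomorphisms.
By generic freeness these spread out over a localization of a polynomial ring in finitely many of the generic entries, and they specialize at all its $K$-points.
This proves the existence of the weak filtration. The multiplicities are read off from the character.
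\end{proof}

It remains to prove the lemma. Step 2 below was suggested by Sam's Schubert complexes (\cite{Sa}), and Step 4 is the vanishing argument of \cite{Br}.
\begin{proof}[Proof of Lemma \ref{key}]
\textit{Step 1: $C_w$ as a cohomology.}
Put $i_t=i_t(w)$. Let $X_w$ be the variety of sequences of complete flags $(L^0,\dots,L^{n-1})$ in $K^n$ with $L^{n-1}=E$ and $L^{t-1}\in\HH_{t-1,\,t-1+i_t}(L^t)$.
It is the Bott--Samelson variety of a reduced word of $w$, and $L^0$ maps it birationally onto $\Omega_w(E)$.
We have $L^t_k=E_k$ for $k\le t$. Define bundles of rank $i_t$ by
\[ \cP_t=L^{t-1}_{t-1+i_t}/E_{t-1},\qquad \cQ_t=L^t_{t+i_t}/E_t, \]
and put $\cP=\bigoplus\cP_t$ and $\cQ=\bigoplus\cQ_t$.

The natural map $\cP_t\to\cQ_t$ is filtered. Its graded pieces $L^{t-1}_k/L^{t-1}_{k-1}\to L^t_{k+1}/L^t_k$ vanish simply along the divisors $L^{t-1}_k=L^t_k$, for $t\le k<t+i_t$.
Together these divisors form the boundary $\der X_w$ of the Bott--Samelson variety. Hence
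\begin{equation}
\label{bdry}
\det\cP\otimes\det\cQ^*\cong\cO(-\der X_w).
\end{equation}
For $j=w^{-1}(t)$ we have $L^0_{j-1}\subset L^{t-1}_{t-1+i_t}$. This gives a map $q:\bigoplus_jL^0_{j-1}\to\cQ$. Its kernel consists of the matrices whose $j$-th column lies in $L^0_{j-1}\cap E_{w(j)}$ for all $j$.

Let $N$ be a bounded complex of KP-filtered $R$-modules of level $n$. We claim that
\begin{equation}
\label{test}
C_w(N)\simeq R\Gamma\big(X_w,\ N(L^0)\otimes\det\cP\otimes\ext^\bullet\cQ^*\big)_0,
\end{equation}
where the Koszul differential is given by $q$.
The cohomology of each term on the right is computed by applying functors $\der_k$ and tensoring with polynomial modules. So it is polynomial, by Lemma \ref{dem}(1).

If $w=[i_1,v]$, then forgetting $L^0$ makes $X_w$ a bundle with fibre $\HH_{0,i_1}$ over the variety $X_v$ for $K^n/E_1$.
Push $N(L^0)\otimes\det\cP_1\otimes\ext^\bullet\cQ_1^*$ forward along this map. By Lemma \ref{canon}(2), the part of the result not involving $x_1$ is $\Phi_{i_1}N$, with its column actions.
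The first factor of the torus acts trivially on $X_v$ and on the remaining $\cP_t,\cQ_t$. So the other parts contribute only weights divisible by $x_1$, and these do not occur in degree zero.
Now \eqref{test} follows by induction.

Let $Z$ be the fibre product of $X_w,Z_{u_1},\dots,Z_{u_r}$ over $\Fl$, formed using $L^0$ and the maps $p$. Let $\cV=\bigoplus_a\cV_{u_a}$, and define
\[ \mu:\cV\to\cQ,\qquad \mu(z_1,\dots,z_r)=q\Big(\sum_az_ag_a\Big). \]
By Proposition \ref{gprop} and \eqref{test} we have $C_w(M)\simeq R\Gamma(Z,\cC)$, where $\cC$ is the Koszul complex of $\mu$ with terms
\[ \cC^{-k}=\det\cP\otimes\det\cV^*\otimes\ext^k\cQ^*\otimes\Sym^{d-k}\cV^*\qquad(0\le k\le d). \]
If $d<0$ this complex is zero and the general intersection is empty. So assume $d\ge0$.

\textit{Step 2: restriction to a fibre.}
The maps $f$ give a morphism $Z\to\Fl^r$. Let $Y$ be its fibre over a general point $(F^1,\dots,F^r)$, and put $D=\der X_w|_Y$.
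By Kleiman's theorem (\cite{Kl}), $Y$ is empty or smooth of pure dimension $d$, and $D$ has simple normal crossings. Also $L^0:Y\to\Fl$ is birational onto the intersection in the statement.
We claim that
\begin{equation}
\label{restr}
R\Gamma(Z,\cC)\to R\Gamma(Y,\cC|_Y)\quad\text{is a quasi-isomorphism.}
\end{equation}
A point of $\Fl$ is the zero scheme of a regular section of the bundle $\bigoplus_tF_{n-t}^*$, given by linear forms $\lambda_t$ whose first $t$ cut out the $(n-t)$-dimensional member of that flag.
So $\cO_Y$ has a Koszul resolution with terms $\mathcal K^l=\ext^l\big(\bigoplus_{a,t}F^a_{n-t}\big)$, where $F^a$ now denotes the varying flag. It suffices to show that $R\Gamma(Z,\cC^{-k}\otimes\mathcal K^l)=0$ for $l>0$.

These bundles are $B_n$-equivariant, although the differentials of $\mathcal K$ are not. We compute their cohomology one stage at a time.
Apart from tensor products with polynomial modules, a stage of $Z_{u_a}$ applies a functor
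\[ X\mapsto\det E_i^*\otimes R\Gamma(\HH_{i,m},X\otimes\ext^cE'_m)=\der_{i+1}\cdots\der_m(X\otimes\ext^{m-c}E_m^*). \]
This preserves polynomiality, and so do the stages of $X_w$.
Thus the cohomology of $\cC^{-k}\otimes\mathcal K^l$ is a polynomial module. Its degree is $-l<0$, so it vanishes. This proves \eqref{restr}.

\textit{Step 3: $\mu$ is injective on every fibre over $Y$.}
For $\sigma\in S_n$ let $G_\sigma\in O_\sigma$ be the flag whose $m$-th member is $\langle e_j:\sigma(j)\le m\rangle$. Put $\sigma_a=w_0u_a$.
Suppose that $\mu(z_1,\dots,z_r)=0$ at a point of $Y$.
By \eqref{column} and the description of $\ker q$,
\[ z_ag_a\in V(L^0,F^a,g_a^{-1}G_{\sigma_a}),\qquad -\sum_az_ag_a\in V(L^0,E,G_w). \]
Apply Proposition \ref{trans} to $w,\sigma_1,\dots,\sigma_r$.
Its conclusion is invariant under $GL_n$ acting on all the flags $F$, and under $B_n$ acting on all the flags $G$. So we may take the pair of flags belonging to $w$ to be $(E,G_w)$.
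Since the $F^a$ and $g_a$ are general, all $z_a$ vanish.

\textit{Step 4: vanishing.}
On $Y$ the map $\cQ^*\to\cV^*$ is now surjective, with kernel a bundle $\mathcal E$ of rank $d$. The complex
\[ \ext^d\cQ^*\to\ext^{d-1}\cQ^*\otimes\cV^*\to\dots\to\Sym^d\cV^* \]
is therefore a resolution of $\det\mathcal E=\det\cQ^*\otimes\det\cV$.
By \eqref{bdry} we get $\cC|_Y\simeq\cO_Y(-D)[d]$, and by \eqref{restr}
\[ C_w(M)\simeq R\Gamma(Y,\cO_Y(-D))[d]. \]
The boundary of $\Omega_w(E)$ is the support of an ample effective Cartier divisor, namely the zero divisor of the extremal weight section of an ample line bundle.
Its pullback $\Delta$ to $Y$ has support $D$, and is nef and big on every component.
For small rational $\epsilon>0$ we have $\lceil\epsilon\Delta\rceil=D$.
The Kawamata--Viehweg theorem (\cite[Theorem 9.1.18]{La}) and Serre duality give $H^k(Y,\cO_Y(-D))=0$ for $k<d$. Since $\dim Y\le d$, the lemma follows.
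\end{proof}

The component of degree $\ell(u)+\ell(v)$ of $\gmod_u^g\otimes\gmod_v^h$ is $\smod_u^*\otimes\smod_v^*$. So the lowest degree of Theorem \ref{main} is the dual of the main theorem of \cite{W2}.
Even in that degree Lemma \ref{key} gives something more, namely an analogue for KP modules of Belkale's theorem for Grassmannians (\cite{Be}).
\begin{cor}
Let $K$ be algebraically closed, and let $u,v,w\in S_n$ with $\ell(w)=\ell(u)+\ell(v)$.
For general flags $F,F'$, the multiplicity space of $\smod_w^*$ in $\smod_u^*\otimes\smod_v^*$, namely $C_w(\smod_u^*\otimes\smod_v^*)$, is canonically a direct sum of lines indexed by the points of $\Omega_w(E)\cap\Omega_{w_0u}(F)\cap\Omega_{w_0v}(F')$.
\end{cor}
\begin{proof}
Here $d=0$, so $\cC$ is a single line bundle and $Y$ is the finite intersection. Apply \eqref{restr}.
\end{proof}

Finally, both qualifications in Theorem \ref{main} are necessary.
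\begin{prop}
\label{sharp}
\begin{enumerate}
\item The untwisted product $\gmod_{s_1}\otimes\gmod_{s_1}$ has no weak filtration.
\item Let $u=1423$, $n\ge6$, and let $g,h\in B_n$ be general. Then $M=\gmod_u^g\otimes\gmod_u^h$ has no filtration by $R$-submodules whose subquotients all have Grothendieck polynomials as characters. In particular it is not filtered by twists of the $\gmod_w$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): The module has dimension $k-1$ in degree $k\ge1$, and only $z_{12}$ acts nontrivially. So it is not finitely generated.

(2): Put $\varepsilon=y_1y_2$ and $\gamma_k=h_k(y_1,y_2)+\varepsilon h_{k-1}(y_1,y_2)$, where $h_k$ is the complete symmetric polynomial.
The $\varepsilon^l\gamma_k$ are Grothendieck polynomials, $\groth_u=\gamma_2$, and
\[ \gamma_2^2=\gamma_4+\varepsilon\gamma_2+\varepsilon^2+\varepsilon\gamma_3+\varepsilon^2\gamma_1 . \]
The last two terms have degree $6$ in $y$. So a filtration as in the statement would have two subquotients whose Hilbert series have a pole of order $6$ at $1$, that is, two subquotients of Krull dimension $6$.

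On the other hand, the third and fourth rows of $g$ and $h$ are linearly independent, so $(z,z')\mapsto zg+z'h$ embeds $Q\times Q$ in $\nil$.
By Example \ref{eg}, $M$ is torsion-free of rank one on this irreducible variety of dimension $6$.
Hence the quotient of $M$ by any nonzero submodule has dimension less than $6$, a contradiction.
\end{proof}

\end{document}
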